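\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{\large\bf Exponential Moment Methods across a Quantum Phase Transition.\\
Convergence for Ising and Heisenberg Models in any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Witte and Shankar found numerically that the $t$-expansion for the Ising chain
in a transverse field converges in the phase containing the trial state, while
its energy estimates stall in the other phase. We prove that a Connected
Moments Expansion with equally spaced exponents converges at every coupling
and in every dimension. The proof covers the whole Suzuki--Fisher class of
Hamiltonians with bounded local strength, including the bipartite Heisenberg
antiferromagnet with the N\'eel trial state and the $Z_2$ gauge theory in
$2+1$ dimensions. It rests on a theorem of Lee--Yang type in the time
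variable: for a polarised product state, $\langle e^{-tH}\rangle$ has no zeros
in a strip about the positive $t$-axis whose width is independent of the size
of the system. With $n$ cumulants the error in the energy per site is
$O(1/\ln n)$ uniformly over the class, and this order is sharp for the scheme.
The spontaneous magnetisation of the Ising model is also recovered. For the
series of Witte and Shankar we continue the Horn--Weinstein function through
its cuts in the ordered phase, and construct approximants with error
$O(e^{-c\sqrt n})$ in both phases and $O(n^{-2}\ln^2n)$ at the critical point.
\end{abstract}

\section{Motivation}

Our aim is to prove that the ground state energy of a large family of quantum
spin models, most of them not solvable, can be recovered from the connected
moments of one product state, whichever phase the model is in. For a
Hamiltonian $H$ on $N$ sites and a normalised trial state $\psi$, define the
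Horn--Weinstein function per site and the cumulants per site $c_k$ by
\begin{equation}
 Z(t)=\langle\psi|e^{-tH}|\psi\rangle ,\qquad
 E(t)=-\frac{Z'(t)}{NZ(t)}=\sum_{k\ge0}c_{k+1}\frac{(-t)^k}{k!} .
\end{equation}
The $t$-expansion \cite{HW,HKW} seeks the ground state energy per site and an
excitation gap as the limits
\begin{equation}
 \epsilon_0=\lim_{t\to\infty}E(t),\qquad
 \Delta=-\lim_{t\to\infty}\frac{E''(t)}{E'(t)} .
\label{limits}
\end{equation}
The series generally has a finite radius of convergence, so the limits must be
extrapolated, by Pad\'e approximants or otherwise \cite{Stubbins}. The Connected
Moments Expansion (CMX) \cite{Cioslowski,Knowles} does this by matching the
series to
\begin{equation}
 A_0+\sum_{j\ge1}A_je^{-b_jt} .
\label{cmx}
\end{equation}

The obstacle to any extrapolation is the set of complex zeros of $Z(t)$
\cite{AFR}. In the thermodynamic limit $E(t)$ has been found exactly for the
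XY chain by Witte \cite{Witte}, and for the Ising chain in a transverse field
(ITF) by Witte and Shankar \cite{WS}. With a disordered trial state, their
$E(t)$ is analytic in the right half-plane in the disordered phase and is
crossed by cuts in the ordered phase. Their numerical energies converge up to
the critical point, and the error saturates beyond it. For general local
Hamiltonians, cluster expansions exclude zeros from a small disc about $t=0$
\cite{WA}. Zhang, Wu and Yuan \cite{ZWY} reach all positive $t$ when the
squared overlap with the ground state is at least $1/2$. In an extensive
system that overlap is normally exponentially small. We know of no earlier
convergence theorem for these expansions that carries a non-integrable model
through a phase transition.

Our tool is the quantum Lee--Yang theorem of Asano, Suzuki and Fisher
\cite{Asano,SF}. Its classical counterpart has long been used to obtain
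analyticity in the temperature at nonzero field \cite{LP,Ruelle}. The quantum
theorem has recently been developed in the language of tensors \cite{WBGL}.
This has led to a spectral gap in a longitudinal field \cite{BGLW,RT} and to
Wei's algorithm for the ground state energy \cite{Wei}, which continues a
high-field perturbation series in the field. These results locate zeros in
the field variables, with the time real. A moment method needs complex time
and a fixed Hamiltonian, usually one with no longitudinal field.

We first describe the models and bound the overlap of the trial state. We then
prove that $Z(t)$ has no zeros near the positive axis, and estimate $E(t)$
there at large $t$. After this we write down the approximants in terms of the
cumulants and prove that they converge. The main results are
Eqs.~(\ref{nozeros}) and (\ref{main}), together with Eq.~(\ref{fast}) for the
chain.

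\section{The Models}

We consider $N$ spins $1/2$ with the Suzuki--Fisher Hamiltonian
\begin{equation}
\begin{split}
 H&=-\sum_{i<j}\left(J^x_{ij}\sigma^x_i\sigma^x_j+J^y_{ij}\sigma^y_i\sigma^y_j
 +J^z_{ij}\sigma^z_i\sigma^z_j\right)-\sum_i\vec B_i\cdot\vec\sigma_i ,\\
 &\qquad J^z_{ij}\ge\max(|J^x_{ij}|,|J^y_{ij}|),\qquad B^z_i\ge0 .
\end{split}
\label{ham}
\end{equation}
No lattice structure is assumed. Write $H=\sum_Xh_X$, with one term for each
site and each pair, and choose $\Lambda>0$ with
$\sum_{X\ni i}\|h_X\|\le\Lambda$ for all $i$. Then $\|H\|\le N\Lambda$.

The trial state is any product $\psi=\bigotimes_i\psi_i$ of spins pointing
within an angle $\alpha<\pi/2$ of the positive $z$-axis. We put
\begin{equation}
 \kappa=\sqrt{\frac{2}{1-\sin\alpha}},\qquad
 w=\frac{1}{(\kappa+1)\Lambda}\ln\left(1+\frac1{2\kappa}\right),\qquad
 \tau=\frac w8 .
\label{constants}
\end{equation}
For the fully polarised state $|\!\Uparrow\rangle$ one has $\kappa=\sqrt2$ and
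$w>1/(8\Lambda)$. Call a one-spin vector $\xi$ \emph{northern} if
$|\xi_\downarrow|\le|\xi_\uparrow|$. Its direction then makes an angle of at
most $\alpha+\pi/2$ with that of $\psi_i$, so
\begin{equation}
 |\langle\psi_i|\xi\rangle|\ge\|\xi\|/\kappa .
\label{onespin}
\end{equation}

This setting includes the following cases.
\begin{itemize}
\item The ITF model $-J\sum\sigma^z_i\sigma^z_j+B\sum\sigma^x_i$ on
${\mathbb Z}^d$, for all $J,B\ge0$, with $\Lambda=2dJ+B$.
\item The series of Witte and Shankar. Their trial state points along the
$x$-axis. By the self-duality of the chain, however, its cumulants per site are
those of $|\!\Uparrow\rangle$ with $J$ and $B$ exchanged
\cite[Section 5]{WS}, and $\epsilon_0$ is unchanged. So we may take $\alpha=0$
and $\Lambda=J+2B$.
\item The Heisenberg antiferromagnet on a bipartite graph with the N\'eel
state. Rotating one sublattice by $\pi$ about the $y$-axis gives
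$J^x=-J^y=J^z>0$ and $\psi=|\!\Uparrow\rangle$.
\item The $Z_2$ gauge theory on a planar square lattice with the strong
coupling vacuum. Duality \cite{Wegner} maps this to the ITF model with
$\psi=|\!\Uparrow\rangle$ and a positive longitudinal field on the boundary.
\end{itemize}

Label the $\sigma^z$-basis by $a\in\{0,1\}^N$, with $0$ for an up spin. To a
vector $\phi$ we attach the polynomial $\sum_a\langle a|\phi\rangle z^a$, where
$z^a=\prod_iz_i^{a_i}$. We call $\phi$ \emph{stable} if this has no zero with
all $|z_i|<1$, and \emph{strictly stable} if it has none with all
$|z_i|\le1$. In the latter case it has no zero in a slightly larger polydisc.
We use two published results, stated in this form in
\cite[Facts 1 and 3]{BGLW}.

The first is the Suzuki--Fisher theorem \cite{SF}. For the Hamiltonian
(\ref{ham}) and real $s\ge0$, the kernel
$\sum_{a,b}\langle a|e^{-sH}|b\rangle z^ay^b$ has no zero with all
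$|z_i|,|y_i|<1$.

The second is the Asano--Ruelle contraction lemma \cite{Asano,Ruelle}. Suppose
a polynomial $p_0+p_1z_i+p_2z_j+p_3z_iz_j$, of degree at most one in each of
its variables, has no zero when all $|z_k|<r_k$. If $r_ir_j>1$, then $p_0+p_3$
has no zero when the remaining variables lie in their discs. If no variables
remain, it is a nonzero number.

Contracting one site at a time, we obtain for any strictly stable $\phi$
\begin{equation}
 e^{-sH}\phi\ \text{ is stable for } s\ge0,\qquad
 \langle\phi|\phi'\rangle\ne0\ \text{ for every stable }\phi' .
\label{rules}
\end{equation}

Let $\Pi$ be the projector onto the ground space. Its kernel is the limit of
those of $e^{-s(H-N\epsilon_0)}$ and is not identically zero. By Hurwitz's
theorem, applied as in \cite{WBGL}, it has no zero in the open polydisc. Since
$\psi$ is strictly stable, $\phi=\Pi\psi$ is stable, and in particular nonzero.

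Pair $\phi$ with northern vectors on all sites other than $i$. By stability and
continuity the one-spin vector which remains is northern. Use $\psi_j$ on the
sites $j<i$ and eigenvectors of $\sigma^x_j$ on the sites $j>i$. Squaring
Eq.~(\ref{onespin}) and summing over these eigenvectors gives
\[
 \|\langle\psi_1\cdots\psi_i|\phi\rangle\|\ge
 \kappa^{-1}\|\langle\psi_1\cdots\psi_{i-1}|\phi\rangle\| .
\]
Hence $\|\phi\|^2=\langle\psi|\phi\rangle\ge\kappa^{-N}\|\phi\|$, that is
\begin{equation}
 \langle\psi|\Pi|\psi\rangle\ge\kappa^{-2N} .
\label{overlap}
\end{equation}
For $|\!\Uparrow\rangle$ the bound is $2^{-N}$, which is attained by free spins
in a transverse field.

\section{The Analytic Character of $E(t)$}

The central fact is that, \emph{for every Hamiltonian and trial state of
Section 2 and for every $N$,}
\begin{equation}
 Z(t)\ne0\quad\text{on}\quad
 {\cal S}=\{t\in{\mathbb C}:\ {\rm dist}(t,[0,\infty))<w\} .
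\label{nozeros}
\end{equation}
The usual proof of the Suzuki--Fisher theorem does not extend to complex $t$,
because the individual Trotter factors lose the Lee--Yang property. Instead we
move the whole complex part of the time to the two ends of the evolution, where
it acts on a product state. Write $t=s+2\zeta$ with $s\ge0$ and
$|\zeta|<w/2$. Then
\begin{equation}
 Z(t)=\langle e^{-\bar\zeta H}\psi|\,e^{-sH}\,|e^{-\zeta H}\psi\rangle .
\label{split}
\end{equation}
By Eq.~(\ref{rules}) it is enough to show that $e^{-\zeta H}\psi$ is strictly
stable for $|\zeta|\le w/2$. Equivalently,
$\langle\chi|e^{-\zeta H}|\psi\rangle$ must be nonzero for every product $\chi$
of northern unit vectors. This is a short-time statement of the kind treated in
\cite{WA}. We prove it with the constant (\ref{constants}) by the inductive
form of the Gruber--Kunz polymer argument \cite{GK}.

The functional $\ell(O)=\langle\chi|O|\psi\rangle/\langle\chi|\psi\rangle$
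factorises over operators with disjoint supports. By Eq.~(\ref{onespin}),
$|\ell(O)|\le\kappa^{|A|}\|O\|$ if $O$ acts on the set of sites $A$. Put
$\lambda_X=|\zeta|\,\|h_X\|$ and $\lambda=|\zeta|\Lambda$. For a set ${\cal G}$
of terms of $H$ define
\[
 W_{\cal G}=\sum_{{\cal G}'\subseteq{\cal G}}(-1)^{|{\cal G}\setminus{\cal G}'|}
 \exp\Big(-\zeta\sum_{X\in{\cal G}'}h_X\Big) .
\]
This is the part of the exponential series in which each term of ${\cal G}$,
and no other, occurs at least once. Therefore
$\|W_{\cal G}\|\le\prod_{X\in{\cal G}}(e^{\lambda_X}-1)$. The definition also
shows that $W_{\cal G}$ factorises over the connected components of ${\cal G}$.

Let $\rho(A)$ be the sum of $\ell(W_{\cal G})$ over the connected ${\cal G}$
whose support is exactly $A$. For a set of sites $U$ put
$\Xi(U)=\ell(\exp(-\zeta\sum_{X\subseteq U}h_X))$. Separating the component
which covers a site $i\in U$ gives
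\begin{equation}
 \Xi(U)=\Xi(U\setminus i)+\sum_{i\in A\subseteq U}\rho(A)\,\Xi(U\setminus A) .
\label{recur}
\end{equation}

For a single site, $|\rho(\{i\})|\le\kappa(e^\lambda-1)$. If $|A|\ge2$, every
connected ${\cal G}$ contains a spanning tree of $A$. We sum freely over the
other terms inside $A$, and use $e^a-1\le ae^a$ and
$\sum_{X\subseteq A}\lambda_X\le\lambda|A|$. This gives
\[
 |\rho(A)|\le(\kappa e^\lambda)^{|A|}
 \sum_{\text{trees }{\cal T}\text{ on }A}\ \prod_{X\in{\cal T}}\lambda_X .
\]
Give a tree the weight $2\kappa e^\lambda$ for each vertex and $\lambda_X$ for
each edge. Let $\Theta_i^{(k)}$ be the total weight of the trees rooted at $i$
with depth at most $k$. The condition $|\zeta|\le w/2$ says precisely that
$2\kappa e^{(2\kappa+2)\lambda}\le2\kappa+1$. So
$\Theta_i^{(0)}\le2\kappa+1$, and by induction
\[
 \Theta_i^{(k+1)}\le2\kappa e^\lambda\prod_{j\ne i}
 \left(1+\lambda_{\{i,j\}}\Theta_j^{(k)}\right)
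 \le2\kappa e^{(2\kappa+2)\lambda}\le2\kappa+1 .
\]
The weight of the one-vertex tree exceeds $2|\rho(\{i\})|$ by at least
$2\kappa$. It follows that
\begin{equation}
 \sum_{A\ni i}2^{|A|}|\rho(A)|\le1 .
\label{polymer}
\end{equation}

We now show by induction on $|U|$, starting from $\Xi(\emptyset)=1$, that
$|\Xi(U)|\ge\frac12|\Xi(U\setminus i)|>0$ for all $i\in U$. The hypothesis for
smaller sets gives $|\Xi(U\setminus A)|\le2^{|A|-1}|\Xi(U\setminus i)|$. By
Eq.~(\ref{polymer}) the sum in Eq.~(\ref{recur}) is then at most
$\frac12|\Xi(U\setminus i)|$ in modulus, as required. Taking $U$ to be the
whole system proves strict stability, and with it Eq.~(\ref{nozeros}).

Two examples show that there is little room in this result. For
$H=-\Lambda\sum\sigma^x_i$ and $\psi=|\!\Uparrow\rangle$, the function
$Z=\cosh^N\Lambda t$ vanishes at $t=i\pi/(2\Lambda)$. So at $\alpha=0$ the
value of $w$ is optimal to within a factor $4\pi$. Secondly, $\alpha=\pi/2$
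cannot be allowed. For the square lattice ITF model with $B=0$ and a trial
state along the $x$-axis, $2^NZ(t)$ is the classical Ising partition function.
The limit of $E(t)$ is then singular at the real point $\sinh2Jt=1$
\cite{Onsager}. By Eq.~(\ref{nozeros}), any tilt of the trial state towards the
$z$-axis removes this singularity.

\section{The Asymptotic Forms of $E(t)$}

An extrapolation needs bounds on $E(t)$ as well as analyticity. Put
\[
 r(t)=E(t)-\epsilon_0,\qquad
 g(t)=-\frac1N\ln\langle\psi|e^{-t(H-N\epsilon_0)}|\psi\rangle
 =\int_0^tr(t')\,dt' .
\]
Both are holomorphic on the convex set ${\cal S}$, and both are defined on the
whole real axis. There $0\le r\le2\Lambda$, and $r$ is non-increasing because
$-Nr'$ is a variance. Equation~(\ref{overlap}) says that
$g(\infty)\le2\ln\kappa$. Since $s\,r(s)\le g(s)$,
\begin{equation}
 0\le E(s)-\epsilon_0\le\frac{2\ln\kappa}{s},\qquad s>0 .
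\label{real}
\end{equation}

To leave the real axis we use unitarity, in the form $|Z(t)|\le Z(\Re t)$. It
gives $\Re g(t)\ge g(\Re t)$. Hence for $s\ge0$ the function $g(t)-g(s-w)$ has
non-negative real part in the disc $|t-s|<w$. Its value at the centre is at
most $w\,r(s-w)$. By Carath\'eodory's inequality its $k$th Taylor coefficient
about $s$ is at most $2w^{1-k}r(s-w)$ in modulus. Differentiating the series,
we find for $0\le\theta<1$
\begin{equation}
 |r(t)|\le\frac{2\,r(s-w)}{(1-\theta)^2}\le\frac{4\Lambda}{(1-\theta)^2},
 \qquad|t-s|\le\theta w .
\label{complex}
\end{equation}
Thus $E(t)$ approaches its limit as quickly inside the strip as on the axis.

None of these bounds involves $N$. Take a periodic finite-range model on
${\mathbb Z}^d$, with a periodic trial state, in a growing sequence of cubes.
Each $c_k$ converges, being a sum over connected clusters of $k$ terms, and so
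does $\epsilon_0$. By Eq.~(\ref{complex}) and Vitali's theorem, $E(t)$ converges
locally uniformly on ${\cal S}$. The limit is holomorphic and inherits the
bounds. In particular the first limit in Eq.~(\ref{limits}) is correct when
$N\to\infty$ is taken first, with no assumption about the spectrum.

The same method applies to the magnetisation at a site $0$,
\[
 M(t)=\langle\psi|e^{-tH/2}\sigma^z_0e^{-tH/2}|\psi\rangle/Z(t) .
\]
Insert in the middle of Eq.~(\ref{split}) the operator ${\rm diag}(1,y)$ at
site $0$ and ${\rm diag}(1,\gamma)$ at every other site, with $|y|<1$ and
$0<\gamma<1$. This turns a stable vector into a strictly stable one, so the
amplitude is nonzero by Eq.~(\ref{rules}). As $\gamma\to1$ it tends to
$\frac12Z(t)[1+M+y(1-M)]$, which is not identically zero in $y$. By Hurwitz's
theorem it has no zero in $|y|<1$, which means $\Re M(t)\ge0$ on ${\cal S}$.
Since $M(s)\le1$, Carath\'eodory's inequality gives
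\begin{equation}
 |M(t)|\le\frac{1+\theta}{1-\theta},\qquad|t-s|\le\theta w .
\label{mag}
\end{equation}

Now take the ITF model on ${\mathbb Z}^d$ with $\psi=|\!\Uparrow\rangle$, and
fix the spins outside the cube to be up. This only adds positive fields
$B^z_i$. The Taylor coefficients of $M$ are sums over clusters containing the
origin, so $M(t)$ also has a holomorphic thermodynamic limit. In the space-time
Ising representation \cite{BG}, $M(s)$ is the magnetisation at the centre of a
box of height $s$ with plus boundary conditions. By Griffiths' inequalities it
decreases as the box grows in any direction, and its limit is the spontaneous
magnetisation $M_0$ of the ground state. By Eq.~(\ref{mag}) the translates
$M(\,\cdot+s)$ form a normal family, and every limit point equals $M_0$ on the
real axis. Therefore
\begin{equation}
 \sup_{|t-s|\le w/2}|M(t)-M_0|\to0\qquad(s\to\infty) .
\label{maglimit}
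\end{equation}

For the chain we can go far outside ${\cal S}$. Set $J=1$ and $x=B$. Here the
constants $C,c>0$ may depend on $x$. After the substitution $k=\pi-q$, the
exact function of \cite[Section 3]{WS} reads, for real $t\ge0$,
\begin{equation}
 r(t)=\frac1\pi\int_{-\pi}^{\pi}
 \frac{\omega Pe^{-4t\omega}}{Q+Pe^{-4t\omega}}\,dq ,
\label{chain}
\end{equation}
where
\[
 \omega=\sqrt{1+x^2-2x\cos q},\quad P=\omega-x+\cos q,\quad
 Q=\omega+x-\cos q,\quad PQ=\sin^2q .
\]
We treat $x>1$, $x=1$ and $x<1$ in turn.

For $x\ge1$ and $\Re t>0$, the denominator has modulus at least
$Q-P=2(x-\cos q)$. If $x>1$ this gives $|r(t)|\le Ce^{-4(x-1)\Re t}$. If $x=1$
then $Q-P=\omega^2$ and $P\le\omega$, so $|r(t)|\le2$. For real $t$ the
integrand is also at most $\omega e^{-4t\omega}$, so $r(t)\le C/t^2$. Both
cases agree with \cite{WS}.

For $0\le x<1$ the integral has the cuts found in \cite{WS}, which run off to
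$\Re t=+\infty$. The cumulants, however, determine the analytic continuation
from the real axis, and this need not stop at the cuts. Put $m=1-x$. We claim
that \emph{for large $T$ the function $E(t)$ continues holomorphically to
$\Omega=\{t:\Re t>T,\ |t|<(\Re t)^3\}$, where}
\begin{equation}
 E(t)-\epsilon_0=2m^2e^{-2mt}+O\left(|t|e^{-4m\Re t}\right) .
\label{ordered}
\end{equation}
The leading term on the real axis was given in \cite{WS}.

To prove this, put $\delta=1/|t|$ and $\eta=e^{-2m\Re t}$. The ratio
$\eta/\delta$ tends to zero uniformly on $\Omega$ as $T\to\infty$. The
functions $\omega,P,Q$ are even, periodic and holomorphic in a fixed strip
about the real $q$-axis. We have $P(0)=2m$, and the only zero of $Q$ on
$[-\pi,\pi]$ is a double zero at the origin. So for $|\Re q|\le\pi$ and
$|\Im q|\le3\delta$,
\[
 |Q|\ge c|q|^2,\qquad|e^{-2t\omega}|\le C\eta .
\]
The second bound holds because $\omega(\Re q)\ge m$ and
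$|\omega(q)-\omega(\Re q)|\le C\delta$. Outside the disc $|q|<\delta/2$ the
denominator in Eq.~(\ref{chain}) therefore has modulus at least $c|q|^2/2$.
Inside it, with $R=Pe^{-2t\omega}$, the integrand equals
\[
 \frac{\omega R^2}{(\sin q-iR)(\sin q+iR)} .
\]
By Rouch\'e's theorem the first factor of the denominator has exactly one zero
$q_*$ in the disc, and $|q_*|\le C\eta$. The second factor vanishes only at
$-q_*$. For real $t$ the function $\sinh y-R(iy)$ changes sign on
$0<y<\delta/2$, so $q_*$ lies on the positive imaginary axis. Raising the
contour past this pole gives
\begin{equation}
 r(t)=\left.\frac{\omega R}{\cos q-i\,\partial_qR}\right|_{q=q_*}
 +\frac1\pi\int_{-\pi+i\delta}^{\pi+i\delta}
 \frac{\omega Pe^{-4t\omega}}{Q+Pe^{-4t\omega}}\,dq .
\label{shift}
\end{equation}

The right side is holomorphic throughout $\Omega$. Indeed $q_*$ is a simple
zero, and the height of the contour can be held fixed locally in $t$ without
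crossing a pole. The integral is $O(\eta^2/\delta)$. At $q_*$ we have
$\omega=m+O(\eta^2)$ and $P=2m+O(\eta^2)$, while Cauchy's estimate gives
$\partial_qR=O(\eta/\delta)$. This proves Eq.~(\ref{ordered}). As a check, at
$x=0$ and real $t$ the two terms of Eq.~(\ref{shift}) are $2\eta/(1-\eta^2)$
and $-2\eta^2/(1-\eta^2)$, and they sum to the exact value $1-\tanh t$.

For large $T$ the set ${\cal S}\cap\Omega$ is a half-strip and so is connected.
At every coupling, then, $E(t)$ extends to a single holomorphic function on
${\cal S}\cup\Omega$, bounded on $\Omega$.

\section{The Cumulants}

A strip suggests the variable $u=1-e^{-t/\tau}$. Conformal changes of variable
are a standard means of continuing a series, and are used for related purposes
in \cite{Barvinok,WA,ZWY}. Expand $E$ in powers of $u$, and let $E_n(t)$ be the
sum of the terms of degree less than $n$. It depends only on $c_1,\dots,c_n$.
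It has exactly the CMX form (\ref{cmx}), with the exponents fixed at
$b_j=j/\tau$. Our estimate $\epsilon^{(n)}$ is its constant term $A_0$, which
is its value at $u=1$.

For any function $F$ analytic at the origin, the same operation gives
\begin{equation}
 L_nF=[u^{n-1}]\,\frac{F(-\tau\ln(1-u))}{1-u}
 =\left.\prod_{j=1}^{n-1}\left(1+\frac\tau j\frac d{dt}\right)F\,\right|_{t=0} ,
\label{Ln}
\end{equation}
where $[u^{n-1}]$ denotes a Taylor coefficient. For $F=e^{-bt}$ the second
equality is the binomial theorem. It then holds in general, since both sides
are linear in $F(0),\dots,F^{(n-1)}(0)$. In terms of the unsigned Stirling
numbers of the first kind,
\begin{equation}
 \epsilon^{(n)}=L_nE=\frac1{(n-1)!}\sum_{k=1}^n{n\brack k}(-\tau)^{k-1}c_k .
\label{approx}
\end{equation}
The first few estimates are
\[
 \epsilon^{(1)}=c_1,\qquad\epsilon^{(2)}=c_1-\tau c_2,\qquad
 \epsilon^{(3)}=c_1-\tfrac32\tau c_2+\tfrac12\tau^2c_3 .
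\]
They are linear in the cumulants, so there is no determinant in a denominator
which could vanish. The coefficients depend on the system only through $\tau$.

Cauchy's formula for the coefficient in Eq.~(\ref{Ln}), written in the variable
$t$, is
\[
 L_nF=\frac1{2\pi i\tau}\oint\frac{F(t)\,dt}{(1-e^{-t/\tau})^n} .
\]
We estimate it in the manner of singularity analysis \cite{FO}. Let $F$ be
holomorphic on ${\cal S}$, with $|F(t)|\le\mu(s)$ whenever $s\ge0$ and
$|t-s|\le w/2$. Take as contour the boundary of the rectangle
\[
 -\tau\ln3\le\Re t\le\tau\ln2n,\qquad|\Im t|\le\pi\tau .
\]
It encloses only the pole at $t=0$. Since $\pi^2+\ln^23<16$, it lies within
$4\tau=w/2$ of the positive axis.

On the right side of the rectangle,
$|1-e^{-t/\tau}|^{-n}\le(1-\frac1{2n})^{-n}\le2$. On the part with $\Re t\le0$,
whose length is less than $4\pi\tau$, we have $|1-e^{-t/\tau}|\ge2$. On the
rest of the horizontal sides put $\Re t=\tau\ln(n/v)$ with $1/2\le v\le n$.
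There $(1-e^{-t/\tau})^{-n}=(1+v/n)^{-n}\le2^{-v}$. Adding the three
contributions gives
\begin{equation}
 |L_nF|\le2\mu(\tau\ln2n)+2^{1-n}\mu(0)
 +\frac1\pi\int_{1/2}^n\mu\left(\tau\ln\frac nv\right)2^{-v}\,\frac{dv}v .
\label{transfer}
\end{equation}

\section{Convergence Studies}

We begin with the energy. Since $L_n1=1$, the error is $L_nr$. By
Eq.~(\ref{complex}) we may take $\mu(s)=8r(s-w)$ for $s\ge w$ and
$\mu(s)=16\Lambda$ for $s<w$. If $\ln n\ge32$ and $v\le\sqrt n$, then
$\tau\ln(n/v)-w\ge\frac14\tau\ln n$, and Eq.~(\ref{real}) gives
\[
 \mu\left(\tau\ln\frac nv\right)\le\frac{64\ln\kappa}{\tau\ln n} .
\]
This controls the first term of Eq.~(\ref{transfer}) and the integral up to
$v=\sqrt n$. What remains is $O(\Lambda2^{-\sqrt n})$. For smaller $n$ we use
$\mu\le16\Lambda$ throughout. We conclude that, \emph{for every Hamiltonian and
trial state of Section 2 and all $n\ge2$,}
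\begin{equation}
 \left|\frac1{(n-1)!}\sum_{k=1}^n{n\brack k}(-\tau)^{k-1}c_k-\epsilon_0\right|
 \le\frac{C_\alpha\Lambda}{\ln n} ,
\label{main}
\end{equation}
\emph{where $C_\alpha$ depends only on $\alpha$.} The bound holds for every $N$
and in the thermodynamic limit, and it is uniform through any critical point.
If a model has $r(s)=O(e^{-as})$ on the real axis, then Eq.~(\ref{transfer})
improves the error to $O(n^{-a\tau})$.

The uniform order $1/\ln n$ is sharp for this scheme. Take
$H=-b\sum\sigma^x_i$ with $0<b\le\Lambda$, and $\psi=|\!\Uparrow\rangle$. Then
$E(t)=-b\tanh bt$ and $\epsilon_0=-b$. Since $|\tanh z|\le C|z|$ for
$|\Im z|\le\pi/4$, Eq.~(\ref{transfer}) applies to $F=E$ with
$\mu(s)=Cb^2(s+w)$. It gives $|\epsilon^{(n)}|\le C'b^2\tau\ln n$ with an
absolute constant $C'$. For large $n$ choose $b=1/(2C'\tau\ln n)$. The error is
then at least $b/2$, which is a fixed multiple of $\Lambda/\ln n$.

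For the order parameter we apply Eq.~(\ref{transfer}) to $F=M-M_0$. By
Eqs.~(\ref{mag}) and (\ref{maglimit}), $\mu$ is bounded and tends to zero.
Dominated convergence shows that, \emph{for the ITF model in any dimension and
at any coupling,}
\begin{equation}
 \lim_{n\to\infty}L_nM=M_0 .
\end{equation}
So the connected moments of the single state $|\!\Uparrow\rangle$ also decide
which phase the model is in.

For the gap we evaluate $E_n$ at the finite time $t_n=\frac12\tau\ln n$, where
$u=1-n^{-1/2}$. The disc $|u|<1$ maps into $\Re t>-\tau\ln2$,
$|\Im t|<\pi\tau/2$, which lies within $w/4$ of the positive axis. There
$|E|\le17\Lambda$, and the coefficients of $E$ in powers of $u$ obey the same
bound. On the disc $|t-t_n|\le\tau\ln\frac32$ we have
$|u|\le1-\frac12n^{-1/2}$, and hence
\[
 |E(t)-E_n(t)|\le34\Lambda\sqrt n\,e^{-\sqrt n/2} .
\]
By Cauchy's estimate the first two derivatives at $t_n$ have errors of the same
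order. Suppose the limit $\Delta$ in Eq.~(\ref{limits}) exists and is finite.
Integrating $E''/E'$ gives $|E'(t_n)|=n^{-\tau\Delta/2+o(1)}$, against which
these errors are negligible. Therefore
\begin{equation}
 -\lim_{n\to\infty}\frac{E_n''(t_n)}{E_n'(t_n)}=\Delta .
\end{equation}
For the chain the limit exists, and equals $4(B-J)$ for $B\ge J$ and $2(J-B)$
for $B<J$ \cite[Section 4]{WS}. The gap estimates for that model thus converge
at every coupling.

Lastly we use the larger domain of Section 4 to speed up the convergence for
the chain, again with $J=1$. Replace the logarithmic map by
\begin{equation}
 t=\Phi(u)=\tau\ln v+\beta(\sqrt v-1)+\beta^2(v-1),\qquad v=\frac1{1-u} .
\end{equation}
Here $\Re v>1/2$ for $|u|<1$, and $\Phi(0)=0$. We show that $E(\Phi(u))$ is
holomorphic and bounded on the unit disc if $\beta>0$ is small enough.

Put $y=\beta|v|^{1/2}$, and define $y_0>0$ by $3y_0+3y_0^2=w/4$. The first term
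of $\Phi$ lies within $w/4$ of the positive axis. The other two have total
modulus at most $3y+3y^2$. So if $y\le y_0$, then $\Phi$ lies within $w/2$ of
the positive axis. If $y>y_0$ and $\beta\le\min(1,y_0)$, then $|v|>1$ and
\[
 \Re\Phi\ge\tau\ln|v|+\frac y{\sqrt2}-2\ge2\tau\ln\frac{y_0}\beta-2,\qquad
 |\Phi|\le\tau\ln|v|+2\tau+3y+3y^2 .
\]
It follows that $|\Phi|\le C(\Re\Phi+3)^2$ with $C$ independent of $\beta$,
while $\Re\Phi$ is uniformly large when $\beta$ is small. So $\Phi\in\Omega$
once $\beta$ is below a threshold depending on $x$, and boundedness follows.

Fix such a $\beta$, and let $F_n(u)$ be the Taylor polynomial of $E(\Phi(u))$
of degree $n-1$. It is linear in $c_1,\dots,c_n$. The Taylor coefficients are
bounded, and $\Phi\ge\beta^2(v-1)$ for real $v\ge1$. Hence
\[
 |F_n(1-1/v)-\epsilon_0|\le Cve^{-n/v}+r\left(\beta^2(v-1)\right) .
\]
For $x\ne1$ the function $r$ decays exponentially, and we take $v_n=\sqrt n$.
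For $x=1$ it is $O(t^{-2})$, and we take $v_n=n/(3\ln n)$. Thus \emph{the first
$n$ cumulants of Witte and Shankar give}
\begin{equation}
 F_n(1-1/v_n)-\epsilon_0=
 \begin{cases}
  O(e^{-c\sqrt n}) & x>1\ \text{ or }\ 0\le x<1,\\
  O(n^{-2}\ln^2n) & x=1,
 \end{cases}
\label{fast}
\end{equation}
\emph{with $c>0$ depending on $x$.}

\section{Conclusions}

For Suzuki--Fisher Hamiltonians and polarised product states, the
Horn--Weinstein function is analytic in a strip of fixed width about the whole
positive axis. An explicit linear combination of the cumulants converges to the
ground state energy, uniformly in the size of the system and in the couplings.
The trial state need not lie in the same phase as the ground state, and its
overlap with the ground state may be exponentially small. For the ITF model the
expansion also yields the spontaneous magnetisation in any dimension. For the
chain, the cumulants of \cite{WS} give the energy with a root-exponential error
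in both phases. The saturation seen there in the ordered phase therefore does
not reflect a lack of information in the cumulants.

We have not proved convergence of the diagonal Pad\'e approximants, or of the
versions of the CMX in which the exponents are fitted. Our constants are
conservative, so Eq.~(\ref{main}) says little about accuracy at the orders
reached in practice. It remains open whether non-integrable lattice models have
a domain of analyticity as large as that of the chain. Such a domain, together
with bounds on $E(t)$, would give correspondingly faster convergence.

\begin{thebibliography}{99}
\bibitem{HW} D. Horn and M. Weinstein, Phys. Rev. D {\bf 30} (1984) 1256.
\bibitem{HKW} D. Horn, M. Karliner and M. Weinstein, Phys. Rev. D {\bf 31}
(1985) 2589.
\bibitem{Stubbins} C. Stubbins, Phys. Rev. D {\bf 38} (1988) 1942.
\bibitem{Cioslowski} J. Cioslowski, Phys. Rev. Lett. {\bf 58} (1987) 83.
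\bibitem{Knowles} P.J. Knowles, Chem. Phys. Lett. {\bf 134} (1987) 512.
\bibitem{AFR} P. Amore, F.M. Fern\'andez and M. Rodriguez, {\it Further
analysis of the connected moments expansion}, arXiv:1011.2260.
\bibitem{Witte} N.S. Witte, {\it Exact solution to the moment problem for the
XY chain}, arXiv:cond-mat/9701188.
\bibitem{WS} N.S. Witte and R. Shankar, {\it Moment formalisms applied to a
solvable model with a quantum phase transition. I. Exponential moment methods},
arXiv:cond-mat/9907314.
\bibitem{WA} D.S. Wild and \'A.M. Alhambra, PRX Quantum {\bf 4} (2023) 020340.
\bibitem{ZWY} Y. Zhang, Y. Wu and X. Yuan, {\it A dequantized algorithm for the
guided local Hamiltonian problem}, arXiv:2411.16163.
\bibitem{Asano} T. Asano, J. Phys. Soc. Japan {\bf 29} (1970) 350.
\bibitem{SF} M. Suzuki and M.E. Fisher, J. Math. Phys. {\bf 12} (1971) 235.
\bibitem{LP} J.L. Lebowitz and O. Penrose, Commun. Math. Phys. {\bf 11} (1968)
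99.
\bibitem{Ruelle} D. Ruelle, Phys. Rev. Lett. {\bf 26} (1971) 303.
\bibitem{WBGL} B. Wong, S. Bravyi, D. Gosset and Y. Liu, {\it Lee--Yang tensors
and Hamiltonian complexity}, arXiv:2602.03605.
\bibitem{BGLW} S. Bravyi, D. Gosset, Y. Liu and B. Wong, {\it Efficient quantum
algorithm for Heisenberg spin systems}, arXiv:2607.14401.
\bibitem{RT} C. Rayudu and J. Takahashi, {\it Spectral gap of Lee--Yang
Hamiltonians}, arXiv:2607.10765.
\bibitem{Wei} D. Wei, {\it Generators of stability-preserving semigroups,
spectral gaps, and classical ground-state computation}, arXiv:2609.26802.
\bibitem{Wegner} F.J. Wegner, J. Math. Phys. {\bf 12} (1971) 2259.
\bibitem{GK} C. Gruber and H. Kunz, Commun. Math. Phys. {\bf 22} (1971) 133.
\bibitem{Onsager} L. Onsager, Phys. Rev. {\bf 65} (1944) 117.
\bibitem{BG} J.E. Bj\"ornberg and G.R. Grimmett, {\it The phase transition of
the quantum Ising model is sharp}, arXiv:0901.0328.
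\bibitem{Barvinok} A. Barvinok, {\it Combinatorics and Complexity of Partition
Functions}, Springer, 2016.
\bibitem{FO} P. Flajolet and A. Odlyzko, SIAM J. Discrete Math. {\bf 3} (1990)
216.
\end{thebibliography}
\end{document}
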